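# A short proof of the Erdős–Simonovits odd cycle conjecture for smooth families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allen, Keevash, Sudakov and Verstraëte proved that if $\mathcal F$ is a smooth family of bipartite graphs and $k$ is a large odd integer, then extremal $\mathcal F\cup\{C_k\}$-free graphs are near-bipartite. We give a self-contained proof of about a page. After the vertices of small degree are deleted, the parity of the distance from a root in each component is already a nearly proper 2-colouring. A second short argument improves their value of $k$.

## 1. Introduction

Let $\mathcal F$ be a family of bipartite graphs. Write $z(n,\mathcal F)$ for the maximum number of edges in an $\mathcal F$-free bipartite graph on $n$ vertices, and $z(m,n,\mathcal F)$ for the maximum when the parts have sizes $m$ and $n$. For $1\le\beta<\alpha<2$, the family is *$(\alpha,\beta)$-smooth* if there are constants $\rho,C>0$ such that
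$$|z(m,n,\mathcal F)-\rho mn^{\alpha-1}|\le Cn^\beta\qquad\text{for all } m\le n .$$
Let $b(G)$ be the least number of edges whose deletion makes $G$ bipartite.

Erdős and Simonovits [5] conjectured that forbidding a finite family $\mathcal F$ together with all odd cycles up to some fixed length gives a Turán number asymptotic to $z(n,\mathcal F)$. The main theorem of Allen, Keevash, Sudakov and Verstraëte proves this for smooth families, in a strong form.

**Theorem A** ([1, Theorem 1.3]). *For every smooth family $\mathcal F$ there is $k_0$ such that, for each odd $k\ge k_0$, every extremal $n$-vertex $\mathcal F\cup\{C_k\}$-free graph $G$ satisfies $b(G)=o(e(G))$.*

(The arXiv version of [1] prints $\rho\ge0$ in the definition, but its proof assumes $\rho>0$. This is necessary, as $\mathcal F=\{K_{1,3}\}$ and disjoint unions of triangles show.)

### Previous work

The proof in [1] uses Scott's sparse regularity lemma, a transference of density to the cluster graph, a stability theorem for triangles and an embedding lemma. It gives $k_0=2\ell+5$, where $\ell=\ell(\alpha,\beta)$ is defined below.

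The simplest earlier argument that I know is due to Jiang, Longbrake and Ma [10]. It avoids regularity and gives the sharper error term $O(n^\beta)$. They delete vertices of small degree and then aim to build a $k$-cycle through a prescribed edge outside a maximum cut. This uses expansion, a diameter bound, a robust reachability lemma, a random partition, a random colouring and several rounds of cleaning. See also the remark at the end of Section 2.

### What is new

**Theorem 1.** *Let $\mathcal F$ be $(\alpha,\beta)$-smooth. There is $k_0=k_0(\alpha,\beta)$ such that, for each odd $k\ge k_0$, every $n$-vertex $\mathcal F\cup\{C_k\}$-free graph $G$ satisfies*
$$e(G)+b(G)\le z(n,\mathcal F)+O(n^\beta).$$

Bipartite graphs are $C_k$-free, so an extremal $G$ has $e(G)\ge z(n,\mathcal F)=\Theta(n^\alpha)$. Hence $b(G)=O(n^\beta)=o(e(G))$, which is Theorem A. We also recover the estimate $\mathrm{ex}(n,\mathcal F\cup\{C_k\})=z(n,\mathcal F)+O(n^\beta)$ of [10]. Theorem 1 is a sparse analogue of Füredi's inequality $e(G)+b(G)\le n^2/4$ for triangle-free graphs [9].

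The main contribution is the proof, which is complete in Section 2. We keep three easy steps from [10]: deletion of small degrees, expansion (in a cruder form than in [1, 10]) and the diameter bound. The new observation is that bounded diameter already finishes the proof, by a lemma on breadth-first search levels. The whole cycle construction of [10] then becomes unnecessary.

That lemma appears in Keevash, Sudakov and Verstraëte [11, Section 3.6]. There it is derived from the results of [13] on cycles with a chord, a method going back to [3]. We give a direct greedy proof.

Theorem A does not specify $k_0$, but the value from our proof is larger than the one in [1]. So that nothing is lost, Section 3 gives a second argument with a smaller value. Define
$$a_1=\alpha-1,\qquad a_{i+1}=(a_i+\alpha-1)/\beta ,$$
and let $\ell\ge1$ be least with $a_{\ell+1}>1$. It exists because $a_{i+1}-a_i\ge(\alpha-\beta)/\beta$ whenever $a_i\le1$. Solving the recurrence shows that $\ell$ is the number $\ell_0$ of [1, Lemma 3.2].

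**Theorem 2.** *Let $\mathcal F$ be $(\alpha,\beta)$-smooth and let $k\ge2\ell+3$ be odd. Every $n$-vertex $\mathcal F\cup\{C_k\}$-free graph $G$ with $e(G)\ge(1-o(1))z(n,\mathcal F)$ satisfies $b(G)=o(e(G))$. For $\mathcal F=\{K_{2,t}\}$ with $t\ge2$, and for $\mathcal F=\{K_{3,3}\}$, this holds for every odd $k\ge5$.*

The first assertion improves $2\ell+5$ to $2\ell+3$. The second reproves [1, Theorem 1.5]; see [6] for an induced version of its edge count.

## 2. Proof of Theorem 1

Throughout, $\mathcal F$ and $k$ are fixed and $n$ is large. We use two standard facts. A graph of average degree at least $2d$ has a subgraph of minimum degree at least $d$. A maximum cut contains at least half of the edges at every vertex.

For disjoint vertex sets $X,Y$ in an $\mathcal F$-free graph, smoothness gives
$$e(X,Y)\le\rho|X||Y|^{\alpha-1}+C|X|^\beta+C|Y|^\beta. \tag{1}$$
This holds whichever set is larger, since $yx^{\alpha-1}\le xy^{\alpha-1}$ when $y\le x$. Smoothness also gives
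$$z(n,\mathcal F)=\rho(n/2)^\alpha+O(n^\beta). \tag{2}$$
Indeed, balanced parts give the lower bound, and $xy^{\alpha-1}=x^{2-\alpha}(xy)^{\alpha-1}\le(n/2)^\alpha$ when $x\le y$ and $x+y=n$.

**Lemma 3 (levels are sparse).** *Let $k$ be odd and let $G$ be $C_k$-free. If $L$ is the set of vertices at distance exactly $i$ from a vertex $v$, and $2i<k$, then $e(L)\le k|L|$.*

*Proof.* Otherwise $G[L]$ has a connected subgraph $H$ of minimum degree at least $k$. In a breadth-first search tree rooted at $v$, let $w$ be the deepest common ancestor of $V(H)$. It lies $h$ levels above $L$, where $1\le h\le i$. Colour each vertex of $H$ by the child of $w$ whose subtree contains it. By the choice of $w$, at least two colours occur.

Two vertices of different colours are joined by a tree path of length $2h$ whose interior avoids $L$. Put $s=k-2h$, an odd number with $1\le s\le k-2$. Since $G$ is $C_k$-free,

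$(*)$ the ends of every path of length $s$ in $H$ have the same colour.

Suppose $x$ and $y$ have a common neighbour $u$ in $H$. Greedily choose a path of length $s-1$ in $H$ that starts at $u$ and avoids $x$ and $y$. By $(*)$, both $x$ and $y$ have the colour of its last vertex. So vertices with a common neighbour in $H$ have the same colour.

Now extend any edge $x_0x_1$ of $H$ greedily to a path $x_0x_1\dots x_s$ in $H$. Then $x_1,x_3,\dots,x_s$ share a colour, and by $(*)$ this is also the colour of $x_0$. Thus every edge of the connected graph $H$ has ends of the same colour, a contradiction. ∎

**Lemma 4 (balls are large).** *Fix $\mu>0$ and put $r=\lfloor1/(\alpha-\beta)\rfloor+1$. Let $H$ be a bipartite $\mathcal F$-free graph with at most $n$ vertices and minimum degree at least $2\rho(\mu n)^{\alpha-1}$. If $n$ is large, every ball of radius $r$ in $H$ has more than $\mu n$ vertices.*

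*Proof.* Let $W_0=\{v\}$, and let $W_{i+1}$ be the set of all vertices with a neighbour in $W_i$. Consecutive sets lie on opposite sides of $H$. If $|W_{i+1}|\le\mu n$, then by (1),
$$2\rho(\mu n)^{\alpha-1}|W_i|\le e(W_i,W_{i+1})\le\rho(\mu n)^{\alpha-1}|W_i|+C|W_i|^\beta+C|W_{i+1}|^\beta .$$
Here $|W_i|^\beta\le n^{\beta-1}|W_i|=o(n^{\alpha-1}|W_i|)$. So for each $i$,
$$|W_{i+1}|>\mu n\qquad\text{or}\qquad|W_{i+1}|^\beta=\Omega(n^{\alpha-1}|W_i|). \tag{3}$$
Since $|W_{i+1}|^\beta\le n^{\beta-1}|W_{i+1}|$, the second alternative gives $|W_{i+1}|=\Omega(n^{\alpha-\beta}|W_i|)$. This cannot hold for all $i=0,\dots,r-1$, because $r(\alpha-\beta)>1$. ∎

*Proof of Theorem 1.* Put $d=\frac\rho4(n/2)^{\alpha-1}$, so that $2dn=\rho(n/2)^\alpha$. Repeatedly delete vertices of degree less than $d$. Let $G'$ be the remaining graph, with $m\ge0$ vertices. At most $d(n-m)$ edges were deleted.

A maximum cut of $G'$ has all degrees at least $d/2=2\rho(\mu n)^{\alpha-1}$, where $\mu=\frac12\cdot16^{-1/(\alpha-1)}$. By Lemma 4, every ball of radius $r$ in $G'$ has more than $\mu n$ vertices. The balls centred at every $(2r+1)$-th vertex of a shortest path are disjoint. So each component of $G'$ has diameter less than $D=(2r+1)/\mu$.

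Take $k_0=\lceil2D\rceil$. Choose a root in each component of $G'$, and colour the vertices by the parity of their distance from the root. An edge with ends of the same colour lies inside a level, so Lemma 3 gives
$$b(G')\le kn .$$
The largest bipartite subgraph of $G'$ has $e(G')-b(G')$ edges, so by (2),
$$e(G')-b(G')\le\rho(m/2)^\alpha+O(n^\beta)\le2dm+O(n^\beta).$$
Restoring a deleted edge increases $e+b$ by at most $2$. Therefore
$$e(G)+b(G)\le2dm+O(n^\beta)+2kn+2d(n-m)=\rho(n/2)^\alpha+O(n^\beta).$$
By (2), this proves Theorem 1, and with it Theorem A. ∎

**Remark.** We showed only that $G'$ is within $kn$ edges of being bipartite. The argument in [10] passes through a stronger statement (Theorem 1.6 of the arXiv version): for any $\delta>0$ and large odd $k$, minimum degree $\delta n^{\alpha-1}$ forces a large $\mathcal F\cup\{C_k\}$-free graph to be bipartite.

For small $\delta$ that statement needs a further hypothesis. Take three disjoint copies of the incidence graph of a projective plane, and add a triangle with one vertex in each copy. This graph is $C_4$-free and has minimum degree at least $\sqrt{n/6}$, and its only odd cycle is the triangle. Our proof does not rely on that statement. It is also used in [10] to make extremal graphs bipartite by deleting few *vertices*, which we do not address.

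## 3. Shorter cycles: proof of Theorem 2

This section is not needed for Theorem A. We adapt Füredi's argument [9] for triangle-free graphs, which takes the neighbourhood of a vertex of maximum degree as one side of the cut. Here a set of vertices of large degree, all in one level, replaces that vertex.

We use only (1) and the bound $e(G)\ge(1-o(1))\rho(n/2)^\alpha$. Let $(P,Q)$ be a maximum cut of $G$. By (1), every vertex set $X$ satisfies
$$\sum_{x\in X}\deg x\le2e(X\cap P,Q)+2e(X\cap Q,P)\le2\rho|X|n^{\alpha-1}+O(n^\beta). \tag{4}$$

### The general case

Fix a small $\varepsilon>0$. Constants in $\Omega(\cdot)$ may depend on $\varepsilon$, but those in $O(\cdot)$ do not. Let $T$ consist of the $\lceil\varepsilon n\rceil$ vertices of largest degree, and let $\Delta$ be the smallest degree of a vertex in $T$. By (4) applied to $T$, every set $X$ satisfies
$$\sum_{x\in X}\deg x\le\Delta|X|+O(\varepsilon n^\alpha). \tag{5}$$
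Taking $X=V(G)$ gives
$$\Delta\ge(1-O(\varepsilon))\rho(n/2)^{\alpha-1}. \tag{6}$$

We may assume $|T\cap P|\ge|T|/2$, so $e(T\cap P,Q)\ge|T|\Delta/4=\Omega(n^\alpha)$. Hence $G$ has a bipartite subgraph $H$ of minimum degree $\Omega(n^{\alpha-1})$ with one side contained in $T$. Define the sets $W_i$ in $H$ as in Lemma 4, choosing the side of $v$ so that $W_\ell\subseteq T$. We have $|W_1|=\Omega(n^{a_1})$ and $a_1,\dots,a_\ell\le1$. So (3), with a suitable $\mu=\mu(\varepsilon)$, gives $|W_\ell|=\Omega(n^{a_\ell})$ by induction.

Let $L_i$ be the set of vertices at distance $i$ from $v$ in $G$. For some $1\le j\le\ell$, the set $S=W_\ell\cap L_j$ has size $\Omega(n^{a_\ell})$. Since $a_\ell+\alpha-1>\beta$, we have $n^\beta=o(|S|n^{\alpha-1})$. Put
$$A=L_{j-1}\cup L_{j+1},\qquad B=V(G)\setminus A .$$
As $2(j+1)<k$, Lemma 3 gives $e(A)\le kn$ and $e(L_j)\le kn$. By (1),
$$\Delta|S|\le e(S,A)+2e(L_j)\le\rho|S||A|^{\alpha-1}+o(|S|n^{\alpha-1}). \tag{7}$$
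Thus $\Delta\le\rho|A|^{\alpha-1}+o(n^{\alpha-1})$. Together with (6), this gives $|B|\le(1+O(\varepsilon))n/2$. Now (5) and $|A||B|\le(n/2)^2$ yield
$$e(G)+e(B)-e(A)=\sum_{x\in B}\deg x\le\rho|B|^{2-\alpha}(|A||B|)^{\alpha-1}+O(\varepsilon n^\alpha)\le\rho(n/2)^\alpha+O(\varepsilon n^\alpha).$$
So $b(G)\le e(A)+e(B)=O(\varepsilon n^\alpha)$. Since $\varepsilon$ was arbitrary, the first assertion follows.

### Complete bipartite graphs

Inequality (1) holds for $K_{2,t}$ with $(\alpha,\beta,\rho)=(\frac32,1,\sqrt{t-1})$ by [12], and for $K_{3,3}$ with $(\alpha,\beta,\rho)=(\frac53,\frac43,1)$ by [8]. In both cases $z(n,\mathcal F)\sim\rho(n/2)^\alpha$, by the constructions in [7] and [4]. In both cases $\ell=2$, so only $k=5$ remains.

**The case $K_{3,3}$.** Run the argument above with $1$ in place of $\ell$. Then $S\subseteq N(v)$, $|S|=\Omega(n^{2/3})$ and $A=\{v\}\cup L_2$. Only (7) needs a new justification. Any three vertices of $S$ have at most one common neighbour in $L_2$, so
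$$\sum_{y\in L_2}\binom{|N(y)\cap S|}{3}\le\binom{|S|}3 .$$
By Hölder's inequality, $e(S,L_2)\le|S||L_2|^{2/3}+2n$. Since $n=o(|S|n^{2/3})$, (7) follows.

**The case $K_{2,t}$.** We count walks, as in [5, 11]. Only $O(n^{5/6})$ vertices have degree above $n^{2/3}$, and by (4) they meet $o(n^{3/2})$ edges. Deleting these edges, we may assume that all degrees are at most $n^{2/3}$.

Let $p(v)$ be the number of walks of length two from $v$, and let $L_2(v)$ be the set of vertices at distance two from $v$. Any two vertices have at most $t-1$ common neighbours, so $p(v)\le(t-1)|L_2(v)|+o(n)$.

The sum of $p(u)+p(v)$ over all edges $uv$ is the number of walks of length three. By the Blakley–Roy inequality [2], this is at least $n\bar d^{\,3}$, where $\bar d$ is the average degree. So some edge $uv$ has $p(u)+p(v)\ge2\bar d^{\,2}\ge(1-o(1))(t-1)n$, and hence
$$|L_2(u)|+|L_2(v)|\ge n-o(n).$$

If $x\in L_2(u)\cap L_2(v)$, take paths $uyx$ and $vy'x$. Then $y=y'$, since otherwise $uyxy'v$ is a 5-cycle. So $x$ is adjacent to one of the at most $t-1$ common neighbours of $u$ and $v$, and there are $o(n)$ such $x$.

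Therefore $L_2(u)\cup L_2(v)$ misses only $o(n)$ vertices, and these meet $o(n^{3/2})$ edges by (4). Each of the two sets spans at most $5n$ edges by Lemma 3. Hence $b(G)=o(n^{3/2})$. ∎

## References

1. P. Allen, P. Keevash, B. Sudakov, J. Verstraëte, Turán numbers of bipartite graphs plus an odd cycle, *J. Combin. Theory Ser. B* 106 (2014), 134–162. Numbering follows arXiv:1210.3805.
2. G. R. Blakley, P. Roy, A Hölder type inequality for symmetric matrices with nonnegative entries, *Proc. Amer. Math. Soc.* 16 (1965), 1244–1245.
3. J. A. Bondy, M. Simonovits, Cycles of even length in graphs, *J. Combin. Theory Ser. B* 16 (1974), 97–105.
4. W. G. Brown, On graphs that do not contain a Thomsen graph, *Canad. Math. Bull.* 9 (1966), 281–285.
5. P. Erdős, M. Simonovits, Compactness results in extremal graph theory, *Combinatorica* 2 (1982), 275–288.
6. B. Ergemlidze, E. Győri, A. Methuku, Turán number of an induced complete bipartite graph plus an odd cycle, arXiv:1707.06482.
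7. Z. Füredi, New asymptotics for bipartite Turán numbers, *J. Combin. Theory Ser. A* 75 (1996), 141–144.
8. Z. Füredi, An upper bound on Zarankiewicz' problem, *Combin. Probab. Comput.* 5 (1996), 29–33.
9. Z. Füredi, A proof of the stability of extremal graphs, Simonovits' stability from Szemerédi's regularity, *J. Combin. Theory Ser. B* 115 (2015), 66–71.
10. T. Jiang, S. Longbrake, J. Ma, Bipartite-ness under smooth conditions, *Combin. Probab. Comput.* (2023); arXiv:2109.01311.
11. P. Keevash, B. Sudakov, J. Verstraëte, On a conjecture of Erdős and Simonovits: even cycles, *Combinatorica* 33 (2013), 699–732. Numbering follows arXiv:1107.4715.
12. T. Kővári, V. T. Sós, P. Turán, On a problem of K. Zarankiewicz, *Colloq. Math.* 3 (1954), 50–57.
13. J. Verstraëte, On arithmetic progressions of cycle lengths in graphs, *Combin. Probab. Comput.* 9 (2000), 369–373.
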